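\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hU}{\widehat{\mathsf{U}}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\PPhi}{\widetilde{\Phi}}
\newcommand{\bsig}{\overline{\sigma}}
\newcommand{\btau}{\overline{\tau}}

\title{Rational dihedral associators by successive approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf R\'esum\'e.}
D'apr\`es un th\'eor\`eme de Marin, tout groupe d'Artin di\'edral admet un
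morphisme de monodromie \`a coefficients rationnels. Nous en donnons une preuve
courte et purement alg\'ebrique, qui ne d\'epend pas de la parit\'e du type.

\bigskip

\noindent {\bf Abstract.}
By a theorem of Marin, every dihedral Artin group has a rational morphism to its
algebra of infinitesimal braids with the expected local monodromy. We prove this
by a single induction on the degree. The proof uses no differential equation, no
pro-unipotent completion of the braid group and no Grothendieck--Teichm\"uller
group, and it is the same for even and odd types.

\medskip

\noindent {\bf MSC 2020.} 20F36, 17B01, 20F40. \\
\noindent {\bf Keywords.} Artin groups, dihedral groups, associators, monodromy.

\setcounter{section}{-1}
\section{Introduction}

Consider a finite Coxeter group $W$ with simple reflections $s_1,\dots,s_n$, its
Artin group $B$ with standard generators $\sigma_1,\dots,\sigma_n$, and the
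kernel $P$ of the projection $\pi : B \to W$. The complement of the complexified
reflecting hyperplanes has fundamental group $P$ \cite{BRIESKORN}. Its holonomy
Lie algebra $\g$, taken over a field $\kk$ of characteristic $0$, has one
generator of degree $1$ for each hyperplane, and $W$ permutes these generators.
The complete Hopf algebra $\BB(\kk) = \kk W \ltimes \hU\g$ is the algebra of
infinitesimal braids of $W$.

For $\kk = \C$, iterated integrals map $B$ to $\BB(\C)$, and so turn
representations of infinitesimal braids into representations of $B$. To keep
control of fields of definition and of unitary structures, Marin \cite{MARIN}
asks for morphisms of Hopf algebras $\PPhi : \kk B \to \BB(\kk)$, over an
arbitrary $\kk$, with the following property.

\medskip

\noindent {\bf Fundamental condition.}
Each $\PPhi(\sigma_i)$ has the form $g\, s_i\, e^{\lambda t} g^{-1}$, where $t$
is the generator attached to the hyperplane of $s_i$, the scalar $\lambda$ is
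nonzero, and $g \in \hU\g$ is grouplike.

\medskip

Such morphisms come from Drinfeld's rational associators in type $A$
\cite{DRINFELD}, and from Enriquez's cyclotomic associators in type $B$
\cite{ENRIQUEZ}. The dihedral case is the main theorem of \cite{MARIN}, whose
proof follows Drinfeld's. A Fuchsian differential equation first provides an
associator over $\C$. A group built from automorphisms of a completion of $B$ is
then shown to act simply transitively on associators. The complex associator
forces the Lie algebra of this group to contain a suitable rational element, and
this element determines a rational series. A last induction, which ends with a
character computation for each parity of $m$, shows that the series is an
associator. We know of no other proof in the literature for general $m$.

In this note we construct the rational associator directly, and obtain Marin's
theorem in the following form.

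\begin{theor}
Let $W$ be of type $I_2(m)$, $m \geq 3$, and let $\kk$ be a field of
characteristic $0$. There is an injective morphism of Hopf algebras
$\PPhi : \kk B \to \BB(\kk)$, defined over $\Q$, which satisfies the fundamental
condition.
\end{theor}

The idea is to adjoin to $W$ the involution $j$ that exchanges the two simple
reflections $s$ and $s'$. The braid relation holds as soon as the prescribed
image of the first generator is, up to a central factor, the product of a
conjugate of $j$ and a conjugate of the rotation $js$ (Lemma \ref{lem:braid}). We
find the two conjugating elements degree by degree (Proposition \ref{prop:exist}).
Changing them in degree $n$ removes the error of degree $n$ except for its class
in the coinvariants of the dihedral group. That class is represented by a single
bracket (Lemma \ref{lem:linear}), and a change in degree $n-1$ removes it. These
three statements are the whole existence proof. Injectivity is a standard
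consequence, which we check in Appendix 1.

Several ingredients have precedents. The involution $j$ is the automorphism
$\mathfrak{J}$ of \cite{MARIN}, and the associators we construct are those defined
there (Appendix 2). Lochak and Schneps \cite{LS} read the defining relations of
the Grothendieck--Teichm\"uller group as cocycle conditions for finite cyclic
groups, which is close to our use of conjugates of $j$ and $js$. The appearance of
coinvariants as the obstruction to deforming a product of conjugacy classes goes
back to Weil \cite{WEIL}. The closest model for our induction is Massuyeau's
construction of symplectic expansions \cite[Lemma 2.16]{MASSUYEAU}, made
canonical by Kuno \cite{KUNO}: there too an error is written as a sum of brackets
and corrected one degree lower. What we add is that these ideas, applied
equivariantly, solve the dihedral associator equations with no transcendental
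input. No result of the papers cited in this paragraph is used in the proof.

The argument is specific to rank $2$. For $m=3$ it solves Drinfeld's duality and
hexagon equations, but it says nothing about the pentagon.

\medskip

\noindent {\bf General conventions.}
We write $g \bullet x = gxg^{-1}$. The same symbol denotes the action of a group
on a Lie algebra, since this action becomes a conjugation in the semidirect
product. Lie algebras are over $\kk$, an index $n$ denotes the homogeneous part of
degree $n$, and a hat denotes completion with respect to the degree.

\section{Generalities}

\subsection{Definitions}

Fix $m \geq 3$. The groups of type $I_2(m)$ are
$$
W = \langle s,s' \mid s^2 = s'^2 = (s's)^m = 1 \rangle, \qquad
B = \langle \sigma,\tau \mid
\underbrace{\sigma\tau\sigma\cdots}_{m} = \underbrace{\tau\sigma\tau\cdots}_{m}
\rangle ,
$$
with $\pi(\sigma) = s$ and $\pi(\tau) = s'$. Let $D$ be the dihedral group of
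order $4m$,
$$
D = \langle s,j \mid s^2 = j^2 = (js)^{2m} = 1 \rangle, \qquad \rho = js .
$$
We identify $W$ with a subgroup of index $2$ of $D$ by setting $s' = jsj$. The
element $\rho^m$ is central in $D$.

\subsection{The algebra of infinitesimal braids}

The Lie algebra $\g$ has generators $t_r$, $r \in \Z/m\Z$, and its relations say
that $T = \sum_r t_r$ is central. The generators $t_0$ and $t_1$ are attached to
$s$ and $s'$, and $W$ acts by $s \bullet t_r = t_{-r}$ and
$s' \bullet t_r = t_{2-r}$. This action extends to $D$ by
$$
j \bullet t_r = t_{1-r}, \qquad \text{so that} \qquad \rho \bullet t_r = t_{r+1}.
$$
Put $x_r = t_r - T/m$ and let $\g'$ be the graded subalgebra generated by these
elements; by convention $\g'_0 = 0$. The group $D$ permutes the $x_r$ as it does
the $t_r$, and $\sum_r x_r = 0$.

We compute in the group $\Gamma = \exp(\hg) \rtimes D$. The elements $\rho^m$ and
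$e^{T/m}$ are central in $\Gamma$. The subgroup $\exp(\hg) \rtimes W$ consists of
grouplike elements of $\BB(\kk)$.

\subsection{The filtration}

Let $G = \exp(\hg')$ and $G_n = \exp\big(\prod_{i \geq n} \g'_i\big)$ for
$n \geq 1$. Each $G_n$ is normal in $G \rtimes D$, and $G = G_1$ is the inverse
limit of the groups $G/G_n$. For $u \in \g'_n$, the Campbell--Hausdorff formula
gives, modulo $G_{n+1}$,
\begin{equation} \label{eq:rules}
e^u e^y \equiv e^{u+y} \equiv e^y e^u \quad (y \in \hg'), \qquad
\gamma\, e^u \equiv e^{d \bullet u}\, \gamma \quad (d \in D,\ \gamma \in Gd).
\end{equation}

\section{Dihedral associators}

\subsection{Definition}

\begin{definition}
An element $\Phi \in G$ is a dihedral associator if $J = \Phi j$ satisfies
\begin{equation} \label{eq:assoc}
J^2 = 1, \qquad (J s e^{x_0})^m = \rho^m .
\end{equation}
\end{definition}

\subsection{Monodromy morphisms}

\begin{lemma} \label{lem:braid}
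If $\Phi$ is a dihedral associator, the elements
$$
\bsig = s e^{t_0}, \qquad \btau = \Phi\, s' e^{t_1}\, \Phi^{-1}
$$
of $\exp(\hg) \rtimes W$ satisfy the braid relation of length $m$, and
$(\btau\,\bsig)^m = e^{2T}$.
\end{lemma}

\begin{proof}
Since $j \bullet (s e^{t_0}) = s' e^{t_1}$, the involution $J$ exchanges $\bsig$
and $\btau$ by conjugation. Moving the letters $J$ to the right, we get
$$
(\bsig J)^m = \underbrace{\bsig\,\btau\,\bsig\cdots}_{m}\ J^m, \qquad
(J \bsig)^m = \underbrace{\btau\,\bsig\,\btau\cdots}_{m}\ J^m .
$$
Now $\bsig = s e^{x_0} e^{T/m}$, so $(J\bsig)^m = \rho^m e^T$ by
(\ref{eq:assoc}). This element is central, hence equal to its conjugate
$(\bsig J)^m$, and the braid relation follows. Finally
$(\btau\,\bsig)^m = (J\bsig)^{2m} = e^{2T}$.
\end{proof}

As $\bsig$ and $\btau$ are grouplike, $\sigma \mapsto \bsig$ and
$\tau \mapsto \btau$ define a morphism of Hopf algebras
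$\PPhi : \kk B \to \BB(\kk)$. It satisfies the fundamental condition with
$\lambda = 1$.

\section{Existence of a rational associator}

\subsection{The linearized equation}

\begin{lemma} \label{lem:linear}
Let $n \geq 1$. Every $w \in \g'_n$ can be written
$$
w = (u - j \bullet u) + (v - s \bullet v) + [z,x_0]
$$
with $u,v \in \g'_n$, $z \in \g'_{n-1}$ and $s \bullet z = z$.
\end{lemma}

\begin{proof}
We work modulo the subspace $(1-j)\g'_n + (1-s)\g'_n$. Since $j$ and $s$ generate
$D$, every element of $\g'_n$ is congruent to all its images under $D$.

If $n = 1$, then $m x_r \equiv x_0 + \dots + x_{m-1} = 0$ for every $r$, and
$z = 0$ will do. If $n \geq 2$, the space $\g'_n$ is spanned by the brackets
$[y,x_r]$ with $y \in \g'_{n-1}$, and by linearity it suffices to treat these.
Applying $\rho^{-r}$, we may assume $r = 0$. As $s$ fixes $x_0$, we have
$[y,x_0] \equiv [s \bullet y,x_0]$. Hence $[y,x_0] \equiv [z,x_0]$ with
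$z = \frac12 (y + s \bullet y)$.
\end{proof}

\subsection{Successive approximation}

\begin{prop} \label{prop:exist}
There exist $a,b \in G$ such that $(a \bullet j)(b \bullet \rho) = s e^{x_0}$.
\end{prop}

\begin{proof}
Put $F(a,b) = (a \bullet j)(b \bullet \rho)$. This element lies in $Gs$, because
$j\rho = s$. In particular $F(1,1) \equiv s e^{x_0}$ modulo $G_1$.

Suppose that $F(a,b) \equiv s e^{x_0}$ modulo $G_n$ for some $n \geq 1$. From now
on congruences are modulo $G_{n+1}$. There is $w \in \g'_n$ such that
$F(a,b) \equiv e^{-w} s e^{x_0}$. Choose $u,v,z$ for this $w$ as in Lemma
\ref{lem:linear}. By (\ref{eq:rules}),
\begin{align*}
F(e^{u+v}a,\, e^v b)
&= e^{u+v}\, (a \bullet j)\, e^{-u-v} e^{v}\, (b \bullet \rho)\, e^{-v} \\
&\equiv e^{\,u + v - j \bullet u - s \bullet v}\, F(a,b) \\
&\equiv e^{-[z,x_0]}\, s e^{x_0}.
\end{align*}
On the other hand $s$ commutes with $z$ and with $x_0$, so
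$$
e^z \bullet (s e^{x_0})
= s \exp\big(x_0 + [z,x_0] + \tfrac12 [z,[z,x_0]] + \cdots\big)
\equiv e^{[z,x_0]}\, s e^{x_0}.
$$
Indeed the terms after $[z,x_0]$ vanish if $n = 1$, and have degree at least
$2n-1 \geq n+1$ if $n \geq 2$. Set $a' = e^z e^{u+v} a$ and $b' = e^z e^v b$.
Since $e^z$ commutes with $e^{-[z,x_0]}$ modulo $G_{n+1}$, the two computations
give
$$
F(a',b') = e^z \bullet F(e^{u+v}a,\, e^v b)
\equiv e^{-[z,x_0]}\, e^{[z,x_0]}\, s e^{x_0} = s e^{x_0}.
$$

For $n \geq 2$ this step does not change $a$ and $b$ modulo $G_{n-1}$. The
successive pairs therefore converge in $G \times G$, and their limit satisfies
$F(a,b) = s e^{x_0}$.
\end{proof}

\subsection{End of the proof}

Take $a$ and $b$ as in Proposition \ref{prop:exist}, with $\kk = \Q$, and put
$$
\Phi = a\, (j \bullet a)^{-1} \in G .
$$
Then $J = \Phi j = a \bullet j$ is an involution, and
$J s e^{x_0} = b \bullet \rho$ has $m$-th power $b \bullet \rho^m = \rho^m$. So
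$\Phi$ is a dihedral associator over $\Q$, hence over every field $\kk$ of
characteristic $0$. Lemma \ref{lem:braid} now provides a morphism $\PPhi$, defined
over $\Q$, which satisfies the fundamental condition. It is injective by
Proposition \ref{prop:inj} below, and the theorem is proved. \qed

\medskip

Any other value of $\lambda \neq 0$ is obtained by composing $\PPhi$ with the
automorphism $t_r \mapsto \lambda t_r$ of $\BB(\kk)$.

\section{Appendix 1: injectivity}

The existence proof does not depend on this appendix. We use two classical
theorems. The first is Brieskorn's \cite{BRIESKORN}: $P$ is the fundamental group
of the complement in $\C^2$ of the $m$ reflecting lines. The second is Magnus's
\cite[\S 5.5]{MKS}: the series $1+X_1,\dots,1+X_p$ freely generate a free subgroup
of the units of $\kk\langle\!\langle X_1,\dots,X_p \rangle\!\rangle$.

\begin{prop} \label{prop:inj}
For every dihedral associator $\Phi$, the morphism $\PPhi : \kk B \to \BB(\kk)$ is
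injective.
\end{prop}

\begin{proof}
Distinct grouplike elements are linearly independent, so it is enough to prove
injectivity on $B$. The part of degree $0$ of $\PPhi(\beta)$ is $\pi(\beta)$ for
$\beta \in B$. Thus $\PPhi(P) \subset \exp(\hg)$, and it is enough to prove
injectivity on $P$.

Choose coordinates on $\C^2$ in which one reflecting line is $z_1 = 0$. The map
$(z_1,z_2) \mapsto (z_1,z_2/z_1)$ identifies the complement of the lines with the
product of $\C^\times$ and a plane with $m-1$ punctures. Hence
$P = \langle c \rangle \times L$, where $c$ has infinite order and $L$ is free on
$f_1,\dots,f_{m-1}$. As $m \geq 3$, the group $L$ has trivial centre, so the
central element $(\tau\sigma)^m$ of $P$ equals $c^N$ for some integer $N$. Its
image is $e^{2T}$ by Lemma \ref{lem:braid}. Therefore $N \neq 0$ and
$\PPhi(c) = e^{2T/N}$.

The presentation of $\g$ shows that $\g = \g' \oplus \kk T$ and that $\g'$ is free
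on $x_1,\dots,x_{m-1}$. Let $\psi : P \to G$ be $\PPhi$ followed by the projection
that kills $T$. Taking the term of degree $1$ of $\psi$ gives a homomorphism
$P \to \g'_1$. It kills $c$, and it maps $\beta \bullet \sigma^2$ and
$\beta \bullet \tau^2$ to $2\,\pi(\beta) \bullet x_0$ and
$2\,\pi(\beta) \bullet x_1$ for every $\beta \in B$. Its image thus contains all
the $2x_r$ and spans $\g'_1$, which has dimension $m-1$. So the terms of degree
$1$ of $\psi(f_1),\dots,\psi(f_{m-1})$ form a basis of $\g'_1$, and
$X_i \mapsto \psi(f_i) - 1$ is an isomorphism from
$\kk\langle\!\langle X_1,\dots,X_{m-1} \rangle\!\rangle$ to $\hU\g'$. By Magnus's
theorem $\psi$ is injective on $L$.

Now let $\PPhi(c^n f) = 1$ with $f \in L$. Then $\psi(f) = 1$, so $f = 1$; and
then $e^{2nT/N} = 1$, so $n = 0$.
\end{proof}

\section{Appendix 2: the associators of Marin and of Drinfeld}

We check that (\ref{eq:assoc}) is the system of equations solved in \cite{MARIN},
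where our $x_r$ is written $t_r$. Put $E = \Phi e^{x_1}$, so that
$J s e^{x_0} = \Phi \rho\, e^{x_0} = E\rho$. Then (\ref{eq:assoc}) reads
\begin{equation} \label{eq:halfturn}
j \bullet \Phi = \Phi^{-1}, \qquad
E\,(\rho \bullet E) \cdots (\rho^{m-1} \bullet E) = 1 .
\end{equation}
Let $\omega = s's = \rho^2$. Since $\omega s = \rho j$, the first equation gives
$$
\xi := \Phi\, e^{x_1} (\omega s \bullet \Phi^{-1})\, e^{x_2}
= E\,(\rho \bullet E).
$$
Grouping the factors in pairs turns the second equation into
$$
\prod_{r=0}^{m/2-1} \omega^r \bullet \xi = 1
\qquad \text{or} \qquad
\Big( \prod_{r=0}^{(m-3)/2} \omega^r \bullet \xi \Big)
\big(\omega^{(m-1)/2} \bullet E\big) = 1,
$$
according as $m$ is even or odd, with factors ordered by increasing $r$. For $m$
odd, $\rho$ and $j$ act on $\g$ as $\omega^{(m+1)/2}$ and $s\omega^{(m-1)/2}$. In
both cases we recover the equations of \cite[\S 3.1]{MARIN} for $\lambda = 1$,
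together with the symmetry $\mathfrak{J}(\Phi) = \Phi^{-1}$ of
\cite[\S 5.1]{MARIN}. Proposition \ref{prop:exist} therefore also shows that the
set written $\mathbb{A}\mathrm{ss}'_1(\Q)$ there is nonempty.

For $m = 3$, write $\Phi = \varphi(x_1,x_0)$, where $\varphi$ is a grouplike series
in two variables. Then (\ref{eq:halfturn}) becomes
$$
\varphi(x_0,x_1) = \varphi(x_1,x_0)^{-1}, \qquad
\varphi(x_1,x_0)\, e^{x_1}\, \varphi(x_2,x_1)\, e^{x_2}\,
\varphi(x_0,x_2)\, e^{x_0} = 1,
$$
with $x_0 + x_1 + x_2 = 0$. Up to the normalization of the variables, these are
the duality and hexagon equations of \cite{DRINFELD}.

\begin{thebibliography}{MKS}

\bibitem[Br]{BRIESKORN} E. Brieskorn, {\it Die Fundamentalgruppe des Raumes der
regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math.
{\bf 12} (1971), 57--61.

\bibitem[Dr]{DRINFELD} V. G. Drinfeld, {\it On quasitriangular quasi-Hopf algebras
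and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$},
Algebra i Analiz {\bf 2} (1990), no. 4, 149--181.

\bibitem[En]{ENRIQUEZ} B. Enriquez, {\it Quasi-reflection algebras and cyclotomic
associators}, arXiv:math/0408035.

\bibitem[Ku]{KUNO} Y. Kuno, {\it A combinatorial construction of symplectic
expansions}, arXiv:1009.2219.

\bibitem[LS]{LS} P. Lochak, L. Schneps, {\it A cohomological interpretation of the
Grothendieck--Teichm\"uller group}, Invent. Math. {\bf 127} (1997), 571--600.

\bibitem[MKS]{MKS} W. Magnus, A. Karrass, D. Solitar, {\it Combinatorial group
theory}, Interscience, New York, 1966.

\bibitem[Mar]{MARIN} I. Marin, {\it Monodromie alg\'ebrique des groupes d'Artin
di\'edraux}, arXiv:math/0502115.

\bibitem[Mas]{MASSUYEAU} G. Massuyeau, {\it Infinitesimal Morita homomorphisms and
the tree-level of the LMO invariant}, arXiv:0809.4629.

\bibitem[We]{WEIL} A. Weil, {\it Remarks on the cohomology of groups}, Ann. of
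Math. {\bf 80} (1964), 149--157.

\end{thebibliography}

\end{document}
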